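\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title[The second Hilbert coefficient via composition series]
{The second Hilbert coefficient and the depth of associated graded
rings via composition series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13A30, 13D40; Secondary 13B22, 13H10}

\begin{abstract}
Let $J$ be a minimal reduction of an $\m$-primary ideal $I$ in a
$d$-dimensional Cohen-Macaulay local ring. Corso, Polini and Rossi
proved that $e_2\le\sum n\lambda(I^{n+1}/JI^n)$, with equality exactly
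when $\depth\gr_I(R)\ge d-1$. We give a short proof by counting the
factors of one filtration, with no reduction of the dimension. The
method also yields their theorems on integrally closed and normal
ideals.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $(R,\m)$ is a Cohen-Macaulay local ring of
dimension $d\ge1$ whose residue field $k$ is infinite, $I$ is an
$\m$-primary ideal, and $J=(x_1,\dots,x_d)$ is a minimal reduction of
$I$. The {\it Hilbert coefficients} $e_0,e_1,\dots$ of $I$ are defined by
\[
\sum_{n\ge0}\lambda(R/I^{n+1})\,t^n=\frac{f(t)}{(1-t)^{d+1}},
\qquad f(t)=\sum_{j\ge0}e_j\,(t-1)^j .
\]
We write $G=\gr_I(R)$ for the {\it associated graded ring} and put
$v_n=\lambda(I^{n+1}/JI^n)$.

S. Huckaba and T. Marley \cite{HM} and M. Vaz Pinto \cite{Vaz} showed
that $e_1\le\sum v_n$, and that equality characterizes the condition
$\depth G\ge d-1$. A. Corso, C. Polini and M.E. Rossi
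\cite[3.1]{CPR} proved the same for the inequality $e_2\le\sum nv_n$.
This is the leading result of their paper, and we refer to it as the
main theorem. Their proof cuts $R$ down to dimensions two and one by a
superficial sequence. It then uses the behavior of $e_2$ under such
sections \cite{ERV}, formulas for the $e_j$ in almost maximal depth
\cite{GR}, and Sally's descent \cite[2.2]{HM} to return to $R$. The
treatment of filtered modules by Rossi and G. Valla
\cite[Theorem 2.5]{RV} also rests on superficial sequences.

Our proof, given in Theorem~\ref{main}, needs none of these tools. We
lift composition series of the modules $I^{n+1}/JI^n$ to a filtration of
$C=\bigoplus I^{n+1}/J^{n+1}$. Its factors are cyclic modules over a
polynomial ring over $k$. A free factor contributes zero to
$\sum nv_n-e_2$, and every other factor contributes a positive integer.
Both the inequality and the case of equality follow. The only
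prerequisites are basic facts on regular sequences, Hilbert series and
the Koszul complex.

Several ingredients come from earlier work. The module $C$ is a variant
of the Sally module of W.V. Vasconcelos \cite{V}. It was used by A.V.
Jayanthan, B. Singh and J.K. Verma \cite{JSV}, who related its Hilbert
coefficients and depth to those of $G$ and obtained a short proof of the
theorem on $e_1$. Filtering by the degrees of the generators is Vaz
Pinto's idea \cite{Vaz}. Closest to our count is a result of S.
Kumashiro \cite[Theorem 1.1]{K}. He bounds the first Hilbert coefficient
of an unmixed module generated in one degree, by alternately factoring
out cyclic submodules and torsion, and applies this to reduction numbers
two and three. We keep the torsion factors, which lets us treat all
degrees at once and gives an exact formula for $\sum nv_n-e_2$.

The rest of the paper, which is not needed for the main theorem, proves
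the three companion theorems on $e_2$ in \cite{CPR}.
Theorem~\ref{near} is \cite[3.3]{CPR}, on values of $e_2$ near the upper
bound. The original proof quotes a theorem of Polini \cite{P} and H.-J.
Wang \cite{W}, which here is a by-product. Theorems~\ref{closed} and
\ref{normal} are \cite[3.6 and 3.12]{CPR}, on integrally closed ideals
and on Valla's conjecture for normal ideals. They were deduced from
results of S. Itoh \cite{I2,I3} on generic hyperplane sections. We derive
them from the same count and the intersection theorem of C. Huneke
\cite{H} and Itoh \cite{I1}. So that no difficulty is left in a
citation, we also prove that theorem, by an elementary argument with
weights.

\section{Preliminaries}

\noindent Let $S=R[T_1,\dots,T_d]$ and $B=S/\m S=k[T_1,\dots,T_d]$. By a
{\it module} we mean a non-negatively graded $S$-module $M$ whose
components have finite length. We put
\[
h_M(t)=(1-t)^d\sum_{n\ge0}\lambda(M_n)\,t^n .
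\]
If $M$ is finitely generated then $h_M$ is a polynomial, and the integers
\[
r(M)=h_M(1),\qquad c(M)=h_M'(1)
\]
are additive on short exact sequences. If $V$ is an $R$-module of finite
length, then $V[T]=V\otimes_RS$ has $r=\lambda(V)$ and $c=0$.

\begin{Lemma}\label{chain}
A finitely generated module $M$ has a chain of graded submodules
$0=M^0\subset\dots\subset M^s=M$ with
\[
M^i/M^{i-1}\cong(B/\fa_i)(-n_i),\qquad \fa_i\ne B,\qquad
n_1\le\dots\le n_s .
\]
Each $n$ occurs $\lambda([M/(T)M]_n)$ times among the $n_i$, and the
factors with $n_i\le n$ filter the submodule generated by
$M_0,\dots,M_n$. Moreover
\[
r(M)=\#\{i:\fa_i=0\},\qquad
c(M)=\sum_{\fa_i=0}n_i-\sum_{\fa_i\ne0}\gamma_i ,
\]
where $\gamma_i\ge0$ is an integer that is positive exactly when $\fa_i$
has height one.
\end{Lemma}

\begin{proof}
Take a composition series of each component of $M/(T)M$, in order of
increasing degree. Lift generators of the successive factors to
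homogeneous elements $z_1,\dots,z_s$ of degrees $n_1,\dots,n_s$, and set
$M^i=Sz_1+\dots+Sz_i$. By induction on $n$, the submodule generated by
the $z_i$ of degree at most $n$ contains $M_0,\dots,M_n$. Hence
$\m z_i\subseteq M^{i-1}+(T)M_{n_i-1}=M^{i-1}$, and the factors have the
stated form.

If $\fa_i=0$, the $i$-th factor contributes $t^{n_i}$ to $h_M$. Otherwise
$\dim B/\fa_i\le d-1$, so it contributes $t^{n_i}(1-t)g_i(t)$ with
$g_i\in{\mathbb Z}[t]$. Here $\gamma_i=g_i(1)$ is the multiplicity of
$B/\fa_i$ if this ring has dimension $d-1$, and is zero if not. The two
formulas follow.
\end{proof}

Let $T_i$ act as multiplication by $x_i$, raising degrees by one, on $G$
and on
\[
C=\bigoplus_{n\ge0}I^{n+1}/J^{n+1},\qquad
E=\bigoplus_{n\ge0}R/J^{n+1},\qquad
L=\bigoplus_{n\ge0}R/I^{n+1}=E/C .
\]
We have $[C/(T)C]_n=I^{n+1}/JI^n$, so $C$ is finitely generated. Since
$x_1,\dots,x_d$ is a regular sequence, $\gr_J(R)=(R/J)[T]$. Thus
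$(1-t)h_E=\lambda(R/J)$, while $(1-t)h_L=f$. Therefore
\begin{equation}\label{coeff}
f(t)=\lambda(R/J)+(t-1)h_C(t),\qquad e_1=r(C),\qquad e_2=c(C).
\end{equation}

Let $H_i(M)$ denote the Koszul homology of $M$ with respect to
$T_1,\dots,T_d$. As $G/(T)G$ has finite length,
$\depth G=d-\max\{i:H_i(G)\ne0\}$ \cite[1.6.17]{BH}. The next lemma is a
form of the known comparison between the depths of $G$ and $C$
\cite{JSV,Vaz}. The Koszul complex of $L$ is the one used in \cite{HM}.

\begin{Lemma}\label{koszul}
Let $p\ge0$. Then $\depth G\ge d-1-p$ if and only if $H_i(C)=0$ for all
$i>p$.
\end{Lemma}

\begin{proof}
The exact sequence $0\to G\to L\to L(-1)\to0$ gives exact sequences
\[
H_{i+1}(L)(-1)\to H_i(G)\to H_i(L)\to H_i(L)(-1).
\]
If $H_i(G)=0$, then $H_i(L)_n$ embeds in $H_i(L)_{n-1}$ for every $n$, so
$H_i(L)=0$. Hence $H_i(G)$ vanishes for all $i>p+1$ if and only if
$H_i(L)$ does. The same argument with $J$ in place of $I$ shows that
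$H_i(E)=0$ for $i\ge1$. Since $L=E/C$, we get $H_{i+1}(L)\cong H_i(C)$
for $i\ge1$.
\end{proof}

\section{Results on the second Hilbert coefficient}

\noindent We can now prove the main theorem.

\begin{Theorem}[{\cite[3.1]{CPR}}]\label{main}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\ge1$ and let
$I$ be an $\m$-primary ideal. Every minimal reduction $J$ of $I$
satisfies
\[
e_2\le\sum_{n\ge1}n\,\lambda(I^{n+1}/JI^n).
\]
Equality holds for one $J$, or equivalently for all $J$, if and only if
$\depth\gr_I(R)\ge d-1$.
\end{Theorem}

\begin{proof}
Fix $J$ and apply Lemma~\ref{chain} to $C$. Since $\sum_in_i=\sum_nnv_n$
and $e_2=c(C)$, we have
\begin{equation}\label{defect}
\delta:=\sum_{n\ge1}nv_n-e_2=\sum_{\fa_i\ne0}(n_i+\gamma_i)\ge0 .
\end{equation}
The $v_0$ factors with $n_i=0$ filter
$SC_0=\bigoplus J^nI/J^{n+1}=(I/J)[T]$. This module has $r=v_0$, so all
of them have $\fa_i=0$. Every summand in (\ref{defect}) is therefore
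positive.

If $\delta=0$, then all the factors are shifts of $B$. Hence $H_i(C)=0$
for $i>0$, and $\depth G\ge d-1$ by Lemma~\ref{koszul}.

Conversely, if $\depth G\ge d-1$, the same lemma says that the Koszul
complex of $C$ resolves $C/(T)C$. Taking Hilbert series gives
$h_C(t)=\sum v_nt^n$, so $e_2=h_C'(1)=\sum nv_n$.
\end{proof}

To handle small positive values of $\delta$ we need one more observation.
Call a module {\it torsion-free} if every form $F\in S\setminus\m S$ is a
non zero divisor on it. The module $(R/J)[T]$ is torsion-free, being
filtered by copies of $B$. So the $J$-adic order $o$ satisfies
\begin{equation}\label{order}
o(F(x)a)=\deg F+o(a)
\end{equation}
for all such $F$ and all $a\in R$. Thus $E$ and its submodule $C$ are
torsion-free. The depth argument below also appears in the proof of
\cite[Theorem 1.1]{K}.

\begin{Lemma}\label{first}
Let $0=M^0\subset\dots\subset M^s=M$ be a chain with factors
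$(B/\fa_i)(-n_i)$, where $\fa_i\ne B$. If $M$ is torsion-free, then the
first non-zero $\fa_i$, if there is one, is principal. In particular it
has height one.
\end{Lemma}

\begin{proof}
Let $\fa_i$ be this ideal. Suppose that $B/\fa_i$ has an associated prime
of height at least two in $B$, and let $P$ be its preimage in $S$. Then
$\depth M^{i-1}_P\ge2$, because $M^{i-1}$ is filtered by shifts of $B$.
Also $\depth M^i_P\ge1$, because $\m S$ is the only associated prime of
$M$. The depth lemma gives $\depth(B/\fa_i)_P\ge1$, a contradiction. So
$\fa_i$ is unmixed of height one in the factorial ring $B$.
\end{proof}

\begin{Theorem}[{\cite[3.3]{CPR}}]\label{near}
Each of the following conditions implies $\depth G\ge d-2$:
\begin{itemize}
\item[$(a)$] $e_2\ge\sum nv_n-2$;
\item[$(b)$] $e_2\ge\sum nv_n-4$ and $J\cap I^2=JI$.
\end{itemize}
The equality $J\cap I^2=JI$ holds whenever $I$ is integrally closed.
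\end{Theorem}

\begin{proof}
The last assertion follows from Theorem~\ref{HI} below. Keep the chain of
$C$ used above. Its $v_1$ factors with $n_i=1$ filter a shift of
$\bigoplus J^nI^2/J^{n+1}I$, which maps onto $((I^2+J)/J)[T]$. In case
$(b)$ this last module has $r=v_1$, so all these factors have $\fa_i=0$.

Thus $\fa_i\ne0$ implies $n_i\ge1$ in case $(a)$ and $n_i\ge2$ in case
$(b)$. By Lemma~\ref{first}, the first non-zero $\fa_i$ is principal and
has $\gamma_i\ge1$. By (\ref{defect}), a second one would force
$\delta\ge3$ in case $(a)$ and $\delta\ge5$ in case $(b)$. So every
$\fa_i$ is zero or principal. Then $H_j(C)=0$ for $j>1$, and
Lemma~\ref{koszul} applies.
\end{proof}

\begin{Remark}
By (\ref{coeff}), the number of non-zero $\fa_i$ is $\sum_{n\ge0}v_n-e_1$.
So these proofs also give the theorem on $e_1$ of \cite{HM,Vaz}, and the
theorem of \cite{P,W} that $e_1=\sum v_n-1$ implies $\depth G\ge d-2$.
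\end{Remark}

\begin{Example}
In $k[\![X,Y]\!]$ take the familiar ideal $I=(X^4,X^3Y,XY^3,Y^4)$, with
$J=(X^4,Y^4)$. Since $I^n=\m^{4n}$ for $n\ge2$, we find $e_1=6$, $e_2=0$,
$v_0=5$, $v_1=2$ and $v_2=0$. Exactly one of the seven ideals $\fa_i$ is
non-zero. It has $n_i=\gamma_i=1$, and it accounts for $\delta=2$.
\end{Example}

\section{Results on integrally closed and normal ideals}

\noindent We begin with the Huneke-Itoh theorem. Huneke \cite{H} proved
it for Cohen-Macaulay rings containing a field, and Itoh \cite{I1}
deduced it in general from a vanishing theorem for local cohomology; see
also \cite{HU}. We use weighted versions of Samuel's asymptotic function.

For $w\in{\mathbb R}_{\ge0}^d$, let $J_w(s)$ be the ideal generated by
the monomials $x^\alpha$ with $w\cdot\alpha\ge s$. Put
\[
o_w(a)=\sup\{s:a\in J_w(s)\},\qquad
\nu_w(a)=\lim_{N\to\infty}o_w(a^N)/N\in[0,\infty].
\]
The limit exists by superadditivity. Clearly
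$\nu_w(ax^\alpha)\ge\nu_w(a)+w\cdot\alpha$, and
$\nu_{\varepsilon w}=\varepsilon\nu_w$ for $\varepsilon>0$. Also
$\nu_w(a\pm b)\ge\min\{\nu_w(a),\nu_w(b)\}$. Indeed, if $s$ is less than
this minimum, there is a constant $K$ with
$o_w(a^i),o_w(b^i)\ge is-K$ for all $i$, and then
$o_w((a\pm b)^N)\ge Ns-2K$.

Write $\nu$ for $\nu_{(1,\dots,1)}$. It is classical that
$a\in\overline{J^n}$ if and only if $\nu(a)\ge n$ \cite[6.9.1]{SH}.
Applying (\ref{order}) to powers gives
\begin{equation}\label{nu}
\nu(F(x)a)=\deg F+\nu(a)\qquad\text{for every form }F\in S\setminus\m S .
\end{equation}
Finally, for any two weights $w$ and $u$,
\begin{equation}\label{concave}
\nu_{w+u}\ge\nu_w+\nu_u .
\end{equation}
This follows from $J_w(s)\cap J_u(s')\subseteq J_{w+u}(s+s')$, an
instance of the well-known fact that ideals generated by monomials in the
$x_i$ intersect as if the $x_i$ were variables. To see that fact, map
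$A={\mathbb Z}[X_1,\dots,X_d]$ to $R$ by $X_i\mapsto x_i$, and let
$\fb,\fb'$ be monomial ideals of $A$. Then $A/(\fb+\fb')$ is filtered by
quotients of $A$ by sets of variables. Each such set maps to a regular
sequence, so $\operatorname{Tor}_1^A(A/(\fb+\fb'),R)=0$. Hence
$A/(\fb\cap\fb')\to A/\fb\oplus A/\fb'$ remains injective after tensoring
with $R$.

\begin{Theorem}[Huneke, Itoh]\label{HI}
For all $n\ge0$ one has $J^n\cap\overline{J^{n+1}}=J^n\overline J$.
\end{Theorem}

\begin{proof}
One inclusion is clear. For the other, let
$\sum_{|\alpha|=n}a_\alpha x^\alpha\in\overline{J^{n+1}}$ and suppose
that $q=\min\nu(a_\alpha)<1$. Deleting the terms with $\nu(a_\alpha)>q$
leaves a non-empty sum $y$ with $\nu(y)>n+q$, all of whose coefficients
have $\nu(a_\alpha)=q$. Choose such a sum with as few terms as possible.

By (\ref{nu}) it has at least two terms. So some $x_i$, say $x_1$, does
not have the same exponent in all of them. Let $m$ be its least exponent,
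and let $y'$ be the sum of the terms with $\alpha_1=m$. Put
$w=(1+\varepsilon,1,\dots,1)$ and $u=(0,1,\dots,1)$. Since $\nu_w\ge\nu$,
both $\nu_w(y)$ and $\nu_w(y-y')$ are at least $n+q+(m+1)\varepsilon$
when $\varepsilon>0$ is small. Hence so is $\nu_w(y')$. As
$\nu_u(y')\ge n-m$, (\ref{concave}) yields
\[
(1+\varepsilon)\nu(y')=\nu_{w+\varepsilon u}(y')\ge
n+q+(n+1)\varepsilon>(1+\varepsilon)(n+q).
\]
This contradicts the choice of $y$. So every $a_\alpha$ lies in
$\overline J$.
\end{proof}

The lower bounds on $e_2$ come from a second filtration of $C$. For
$j\ge-1$ let $E^j=\bigoplus_nJ^{n-j}/J^{n+1}\subseteq E$, where $J^i=R$
for $i\le0$. Then $E^j/E^{j-1}=(R/J)[T](-j)$ for $j\ge0$. Write the image
of $C\cap E^j$ in this quotient as $N^j(-j)$, and put
$Q^j=(R/J)[T]/N^j$. As $C$ is finitely generated, it lies in some $E^j$.
So (\ref{coeff}) gives
\begin{equation}\label{layers}
e_1=\sum_{j\ge0}r(N^j),\qquad
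e_2=\sum_{j\ge0}\bigl(j\,r(N^j)+c(N^j)\bigr).
\end{equation}
The module $Q^j$ is generated in degree zero, so Lemma~\ref{chain} gives
$c(Q^j)\le0$ and $r(Q^j)\le\lambda(Q^j_0)$. In other words,
\begin{equation}\label{signs}
c(N^j)\ge0,\qquad r(N^j)\ge\lambda(N^j_0).
\end{equation}
The second inequality is an equality exactly when all the ideals in the
chain of $Q^j$ vanish. In that case $N^j$ equals its submodule
$N^j_0[T]$, since they have the same Hilbert series. In particular,
$r(N^j)=0$ implies $N^j=0$.

\begin{Theorem}[{\cite[3.6]{CPR}, \cite[12]{I3}}]\label{closed}
If $I$ is integrally closed, then
\[
e_2\ \ge\ e_1-e_0+\lambda(R/I)\ \ge\ \lambda(I^2/JI),
\]
and these conditions are equivalent:
\begin{itemize}
\item[$(a)$] $e_2=\lambda(I^2/JI)$;
\item[$(b)$] $I^3=JI^2$;
\item[$(c)$] $\lambda(R/I)=e_0-e_1+\lambda(I^2/JI)$.
\end{itemize}
When they hold, $G$ is Cohen-Macaulay with Hilbert series
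\[
\frac{\lambda(R/I)+\bigl(e_0-\lambda(R/I)-\lambda(I^2/JI)\bigr)t
+\lambda(I^2/JI)\,t^2}{(1-t)^d}.
\]
\end{Theorem}

\begin{proof}
Here $I=\overline J$, so $J^n\cap I^{n+1}=J^nI$ by Theorem~\ref{HI}.
Hence $N^0=(I/J)[T]$, and $N^1_0=(I^2+J)/J$ has length $v_1$. Now
(\ref{layers}) and (\ref{signs}) give
\begin{equation}\label{lower}
e_2=\sum_{j\ge1}\bigl(j\,r(N^j)+c(N^j)\bigr)\ \ge\
\sum_{j\ge1}r(N^j)=e_1-v_0\ \ge\ r(N^1)\ \ge\ v_1 .
\end{equation}
As $v_0=e_0-\lambda(R/I)$, this proves the inequalities and shows that
$(a)$ implies $(c)$.

If $(c)$ holds, then $r(N^1)=v_1$ and $r(N^j)=0$ for $j\ge2$. So $C$ is
an extension of $N^1_0[T](-1)$ by $(I/J)[T]$. It is thus generated in
degrees at most one, which gives $(b)$. If $(b)$ holds, then
$e_2\le v_1$ by Theorem~\ref{main}, and $(a)$ follows.

Under these conditions $h_C=v_0+v_1t$, and (\ref{coeff}) gives the
Hilbert series. Moreover $J\cap I^{n+1}=JI^n$ for all $n$, which is the
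Valabrega-Valla criterion for $G$ to be Cohen-Macaulay \cite{VV}.
\end{proof}

\begin{Theorem}[{\cite[3.12]{CPR}}]\label{normal}
If $I$ is normal, then the conditions of Theorem~\ref{closed}, for one or
for all $J$, are equivalent to
\[
\lambda(R/I)=e_0-e_1+e_2 .
\]
In particular, this equality implies that $G$ is Cohen-Macaulay with the
Hilbert series given there.
\end{Theorem}

\begin{proof}
Conditions $(a)$ and $(c)$ together give the equality. Conversely, assume
the equality, that is, $e_2=e_1-v_0$. By (\ref{lower}) we have $N^j=0$
for $j\ge2$ and $c(Q^1)=-c(N^1)=0$. Thus $C\subseteq E^1$, and there is
an exact sequence
\[
0\to(R/I)[T]\to E^1/C\to Q^1(-1)\to0 .
\]
Filter $E^1/C$ by copies of $B$ inside $(R/I)[T]$, followed by the chain
that Lemma~\ref{chain} gives for $Q^1$. Since $c(Q^1)=0$, none of the
ideals $\fa_i$ has height one.

By normality $L=\bigoplus R/\overline{J^{n+1}}$. This module is
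torsion-free by (\ref{nu}), and so is its submodule $E^1/C$.
Lemma~\ref{first} now shows that every $\fa_i$ is zero. Hence
$e_1-v_0=r(N^1)=v_1$, which is condition $(c)$.
\end{proof}

\begin{Remark}
The results on $e_3$ in \cite[4.1 and 4.5]{CPR} are obtained there by
applying Itoh's inequality and \cite[3.12]{CPR} to a power of $I$. These
two inputs are the first inequality of Theorem~\ref{closed} and
Theorem~\ref{normal}. Note also that (\ref{layers}) and (\ref{signs})
give M. Narita's inequality $e_2\ge0$ \cite{Nar} for every $\m$-primary
ideal.
\end{Remark}

\end{document}
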